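\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of the Formula for the DP Color Function\\ of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,q)$ is the least number of colorings admitted by a $q$-fold cover of a graph $G$. Kaul, Mudrock, Sharma, and Ullyot recently proved that a bipartite graph with $n$ vertices, $m$ edges, and $c$ components satisfies $P_{DP}(G,q)=(-1)^{n-c}q^c\,T_G(1-q,1)$ for $q\geq m+2^m$, where $T_G$ is the Tutte polynomial. We give a self-contained proof, under a page long, that works for $q\geq 2^m$. The idea is that in the inclusion--exclusion expansion, the term of a single cycle outweighs all negative terms coming from edge sets that contain a cycle. The same tools give their asymptotic formula for graphs of even girth. A separate argument shows that the bound on $q$ cannot be replaced by a polynomial in $n$.
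\end{abstract}

\section{Introduction}\label{intro}

Answering a question of Kostochka and Sidorenko~\cite{KS}, Donner~\cite{D} showed that once $q$ is large, no assignment of lists of size $q$ gives a graph $G$ fewer colorings than its chromatic polynomial $P(G,q)$ counts. The corresponding statement for DP-coloring already fails for even cycles~\cite{KM}. Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU} found the polynomial that takes the place of $P(G,q)$ when $G$ is bipartite. The purpose of this paper is to give a short proof of their theorem.

\subsection{Preliminaries and Graph Coloring}

Graphs are finite, simple, and nonempty. Throughout, $G$ has $n$ vertices and $m$ edges, and $q$ is a positive integer. We identify cycles and paths with their edge sets. A set $A\subseteq E(G)$ is \emph{cyclic} if it contains a cycle, and \emph{acyclic} otherwise.

DP-coloring is due to Dvo\v{r}\'ak and Postle~\cite{DP}. A \emph{$q$-fold cover} $\cH=(L,H)$ of $G$ consists of a graph $H$ and a partition of $V(H)$ into independent sets $L(v)$ of size $q$, one for each $v\in V(G)$. The edges between two \emph{lists} $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. The cover is \emph{full} if this matching is perfect for every $uv\in E(G)$. A \emph{transversal} chooses one vertex from each list. It \emph{violates} the edge $uv$ if its choices in $L(u)$ and $L(v)$ are adjacent in $H$, and it is an \emph{$\cH$-coloring} if it violates no edge.

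\subsection{Counting Colorings and Motivation}

Let $P_{DP}(G,\cH)$ be the number of $\cH$-colorings. The \emph{DP color function} $P_{DP}(G,q)$, introduced by Kaul and Mudrock~\cite{KM}, is the minimum of $P_{DP}(G,\cH)$ over all $q$-fold covers. Enlarging a matching creates no new colorings, so the minimum is attained by a full cover.

Kaul and Mudrock asked whether $P_{DP}(G,q)$ always agrees with a polynomial for large $q$. Mudrock and Thomason~\cite{MT} proved this for graphs with a dominating vertex. For bipartite graphs, the polynomial found in~\cite{KMSU} is
\[
Q_G(q)=\sum_{A\text{ acyclic}}(-1)^{|A|}q^{n-|A|}
=\sum_{j=0}^{n-1}(-1)^ja_{n-j}q^{n-j}
=(-1)^{n-c}q^c\,T_G(1-q,1).
\]
Here $a_i$ counts the acyclic spanning subgraphs of $G$ with $i$ components, $c$ is the number of components of $G$, and $T_G$ is the Tutte polynomial. The three expressions agree because a spanning forest with $j$ edges has $n-j$ components, and because $T_G(x,1)=\sum_{A\text{ acyclic}}(x-1)^{n-c-|A|}$.

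\subsection{Results and Outline of the Paper}

Section~\ref{tools} contains two elementary lemmas that hold for all graphs. In Section~\ref{bipartite} we deduce the main theorem, which was proved in~\cite[Theorem~3]{KMSU} for $q\geq m+2^m$.

\begin{thm}\label{thm:main}
If $G$ is a bipartite graph with $m$ edges and $q\geq 2^m$, then $P_{DP}(G,q)=Q_G(q)$.
\end{thm}

Like the proof in~\cite{KMSU}, which is the only earlier one we know, ours starts from inclusion--exclusion (see also~\cite{KM,MT}). We also use the extremal cover constructed there. The simplification is in the lower bound, which is the bulk of the original argument. That argument finds the least length of a cycle whose edges can all be violated, sorts the terms by number of components, classifies the subgraphs in the first two classes, and estimates the other classes separately. One of its steps compares a cycle of that length with the same cycle plus an edge. We observe that this comparison, applied to a shortest cycle inside each edge set, bounds every negative term at once. It then suffices to pick the cycle with the \emph{largest term}, whatever its length, and no sorting or classification is needed.

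The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{bipartite}. In Section~\ref{girth} the same two lemmas give another result of that paper.

\begin{thm}[{\cite[Theorem~6]{KMSU}}]\label{thm:girth}
If $G$ has $n$ vertices, even girth $g+1$, and exactly $t$ cycles of length $g+1$, then $P(G,q)-P_{DP}(G,q)=tq^{n-g}+O(q^{n-g-1})$ as $q\to\infty$.
\end{thm}

It is asked in~\cite{KMSU} whether the formula in Theorem~\ref{thm:main} holds as soon as $q$ exceeds some polynomial in $n$. Section~\ref{threshold} shows that it does not.

\begin{thm}\label{thm:threshold}
If $d$ is sufficiently large, $G=K_{d,d}$, and $3d^2\leq q\leq 2^{d^{1/3}/20}$, then $P_{DP}(G,q)>Q_G(q)$.
\end{thm}

\section{General Tools}\label{tools}

Let $\cH$ be a full $q$-fold cover of a graph $G$. For $A\subseteq E(G)$, let $N(A)$ be the number of transversals that violate every edge of $A$, and possibly other edges. Thus $N(\emptyset)=q^n$, and enlarging $A$ cannot increase $N(A)$. If an edge $e$ has an endpoint $v$ that meets no edge of $A$, then
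\begin{equation}\label{eq:leaf}
N(A\cup\{e\})=N(A)/q.
\end{equation}
Indeed, the choice in $L(v)$ has no effect on the edges of $A$, and once all other choices are made, exactly one of the $q$ choices in $L(v)$ violates $e$. Define
\[
R(\cH)=\sum_{A\text{ cyclic}}(-1)^{|A|}N(A).
\]

\begin{lem}\label{lem:tools}
Every full $q$-fold cover $\cH$ of $G$ has the following properties.
\begin{enumerate}
\item[(i)] $P_{DP}(G,\cH)=Q_G(q)+R(\cH)$.
\item[(ii)] If $A$ is cyclic but is not a cycle, then $N(A)\leq N(C)/q$ for some cycle $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Inclusion--exclusion gives $P_{DP}(G,\cH)=\sum_{A\subseteq E(G)}(-1)^{|A|}N(A)$. If $A$ is acyclic, then removing pendant edges one at a time and using~\eqref{eq:leaf} gives $N(A)=q^{n-|A|}$. So the acyclic sets contribute $Q_G(q)$.

(ii) Let $C$ be a shortest cycle in $A$, and let $e\in A\setminus C$. A chord of $C$ would give a shorter cycle, so $e$ has an endpoint outside $C$. By~\eqref{eq:leaf}, $N(A)\leq N(C\cup\{e\})=N(C)/q$.
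\end{proof}

Following~\cite{KMSU}, call $\cH$ \emph{cycle-shattering} if $N(C)=0$ for every cycle $C$. In that case every term of $R(\cH)$ is zero. The next construction is that of~\cite[Lemma~11]{KMSU}.

\begin{lem}\label{lem:shatter}
If $q\geq 2^m$, then $G$ has a full $q$-fold cover that is cycle-shattering.
\end{lem}

\begin{proof}
Orient the edges $e_0,\dots,e_{m-1}$ arbitrarily, and let $L(v)=\{v\}\times\Z_q$. If $e_i$ goes from $u$ to $v$, join $(u,x)$ to $(v,x+2^i)$ for each $x\in\Z_q$. If a transversal violates every edge of a cycle $C$, then going once around $C$ shows that $q$ divides an integer of the form $\sum_{e_i\in C}\pm2^i$. This is impossible: the integer has absolute value less than $2^m$, and it is nonzero because its largest power of $2$ exceeds the sum of the others.
\end{proof}

\section{Bipartite Graphs}\label{bipartite}

We now prove the main theorem, which we restate.

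\begin{customthm}{\ref{thm:main}}
If $G$ is a bipartite graph with $m$ edges and $q\geq 2^m$, then $P_{DP}(G,q)=Q_G(q)$.
\end{customthm}

\begin{proof}
The cover in Lemma~\ref{lem:shatter} has $R(\cH)=0$. By Lemma~\ref{lem:tools}(i), it remains to show that $R(\cH)\geq0$ for every full $q$-fold cover $\cH$. If $G$ has no cycle, then $R(\cH)$ is an empty sum. Otherwise, choose a cycle $C^*$ for which $N(C^*)$ is largest.

All cycles of $G$ are even. Hence $C^*$ contributes $+N(C^*)$ to $R(\cH)$. Each negative term comes from a cyclic set $A$ of odd size. Such a set is not a cycle, so $N(A)\leq N(C^*)/q$ by Lemma~\ref{lem:tools}(ii). There are at most $2^m$ such sets, and therefore
\[
R(\cH)\;\geq\;N(C^*)-2^m\cdot\frac{N(C^*)}{q}\;\geq\;0.\qedhere
\]
\end{proof}

\section{Graphs of Even Girth}\label{girth}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\cH$ be a full $q$-fold cover. Deleting an edge from a cycle $C$ leaves a path, so $N(C)\leq q^{n-|C|+1}$. Together with Lemma~\ref{lem:tools}(ii), this gives $N(A)\leq q^{n-g-1}$ for every cyclic set $A$ other than a $(g+1)$-cycle. Let $S(\cH)\geq0$ be the sum of $N(C)$ over the $(g+1)$-cycles. Since $g+1$ is even, Lemma~\ref{lem:tools}(i) yields
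\[
\bigl|P_{DP}(G,\cH)-Q_G(q)-S(\cH)\bigr|\leq 2^mq^{n-g-1}.
\]
For $q\geq2^m$, Lemma~\ref{lem:shatter} provides a cover with $S(\cH)=0$, so $P_{DP}(G,q)=Q_G(q)+O(q^{n-g-1})$. The cover with $L(v)=\{v\}\times\Z_q$ in which every matching joins equal second coordinates has $P_{DP}(G,\cH)=P(G,q)$ and $S(\cH)=tq^{n-g}$. So $P(G,q)=Q_G(q)+tq^{n-g}+O(q^{n-g-1})$, and subtracting gives the result.
\end{proof}

\section{The Number of Colors}\label{threshold}

To prove Theorem~\ref{thm:threshold}, we first show that for $q\geq3m$ a full cover can attain $Q_G(q)$ only if it is cycle-shattering. The grouping of terms below is in the spirit of Whitney's broken cycle argument~\cite{W}.

\begin{lem}\label{lem:linear}
Suppose $G$ is bipartite, $q\geq3m$, and $\cH$ is a full $q$-fold cover of $G$ that is not cycle-shattering. Then $R(\cH)>0$.
\end{lem}

\begin{proof}
Let $x=m/q\leq1/3$, and let $W>0$ be the sum of $N(C)$ over all cycles $C$. Order $E(G)$, and group the cyclic sets $A$ by their shortest cyclic initial segment $U$. The sets in a group arise by adding to $U$ an arbitrary set of edges later than its last edge. By inclusion--exclusion the group contributes $(-1)^{|U|}N'(U)$ to $R(\cH)$, where $N'(U)$ counts the transversals that violate all of $U$ and no later edge.

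Every cycle occurs as a set $U$, with a plus sign. Any other $U$ consists of its unique cycle $C$ and $j\geq1$ further edges, and removing pendant edges gives $N'(U)\leq N(U)=N(C)q^{-j}$. Since $\binom mjq^{-j}\leq x^j/j!$,
\begin{equation}\label{eq:group}
R(\cH)\geq\sum_CN'(C)-(\exp(x)-1)W,
\qquad\text{and}\qquad
\sum_CN'(C)\geq W-\sum_C\sum_{e\notin C}N(C\cup\{e\}).
\end{equation}

By~\eqref{eq:leaf}, the pairs $(C,e)$ in which $e$ is not a chord contribute at most $xW$ to the double sum. If $e$ is a chord, write $C\cup\{e\}=D\cup Y$, where $D$ is a cycle through $e$ and $Y$ is a path between the ends of $e$ whose $j$ internal vertices lie outside $D$. As $G$ is bipartite, $j\geq2$. Delete from $Y$ an edge joining two internal vertices, leaving a set $B$ of $j$ edges. Then $N(C\cup\{e\})\leq N(D\cup B)=N(D)q^{-j}$. The pair $(D,B)$ determines $(C,e)$, because the deleted edge joins the two leaves of $D\cup B$, and $e$ joins the ends of $Y$. Hence the chords contribute at most $W\sum_{j\geq2}\binom mjq^{-j}\leq(\exp(x)-1-x)W$. The double sum is therefore at most $(\exp(x)-1)W$, and~\eqref{eq:group} gives $R(\cH)\geq(3-2\exp(x))W>0$.
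\end{proof}

It remains to rule out cycle-shattering covers of $K_{d,d}$. For covers whose matchings are translations of an abelian group, Kane, Lovett, and Rao~\cite[Theorem~1.4]{KLR} showed that such a cover needs $q\geq2^{d/2-2}$. To handle arbitrary matchings we use the following result of Janzer.

\begin{lem}[{\cite[Lemma~2.2]{J}}]\label{lem:janzer}
Let $k\geq2$, and let $H$ be a graph with $\nu$ vertices, maximum degree $\Delta$, and $h$ closed walks $(x_1,\dots,x_{2k})$ of length $2k$. Let $\sim$ be a symmetric relation on $V(H)$ such that, for all vertices $u$ and $v$, at most $s$ neighbors $w$ of $v$ satisfy $u\sim w$. Then at most $32k^{3/2}s^{1/2}\Delta^{1/2}\nu^{1/(2k)}h^{1-1/(2k)}$ of these walks have $x_i\sim x_j$ for some $i\neq j$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\cH=(L,H)$ be a full $q$-fold cover of $K_{d,d}$, and let $k=\lfloor d^{1/3}/20\rfloor$. For large $d$ we have $k\geq2$ and $\nu=2dq\leq4^k$. The graph $H$ is $d$-regular, so $d$ is an eigenvalue of its adjacency matrix and $h\geq d^{2k}$. Apply Lemma~\ref{lem:janzer} with $s=1$, where $u\sim w$ means that $u$ and $w$ lie in the same list. The proportion of closed walks of length $2k$ that visit some list twice is at most $64k^{3/2}d^{-1/2}\leq64/20^{3/2}<1$.

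Some closed walk of length $2k$ therefore visits $2k$ different lists. These lists correspond to a cycle $C$ of $K_{d,d}$, and any transversal containing the vertices of the walk violates every edge of $C$. Thus $\cH$ is not cycle-shattering. Since $q\geq3d^2=3m$, Lemmas~\ref{lem:linear} and~\ref{lem:tools}(i) give $P_{DP}(G,\cH)>Q_G(q)$. This holds for every full $q$-fold cover, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} Q. Donner, On the number of list-colorings, \emph{J. Graph Theory} 16 (1992), 239--245.

\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{J} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840. Numbering as in arXiv:2006.01062.

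\bibitem{KLR} D. Kane, S. Lovett, and S. Rao, The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes, arXiv:1702.05773, 2017.

\bibitem{KM} H. Kaul and J. A. Mudrock, On the chromatic polynomial and counting DP-colorings of graphs, \emph{Adv. in Appl. Math.} 123 (2021), 102131.

\bibitem{KMSU} H. Kaul, J. A. Mudrock, G. Sharma, and A. Ullyot, The DP color function of bipartite graphs, arXiv:2608.02335, 2026.

\bibitem{KS} A. V. Kostochka and A. Sidorenko, Problem session of the Prachatice conference on graph theory, in \emph{Fourth Czechoslovak Symposium on Combinatorics, Graphs and Complexity}, Ann. Discrete Math. 51 (1992), 380.

\bibitem{MT} J. A. Mudrock and S. Thomason, Answers to two questions on the DP color function, \emph{Electron. J. Combin.} 28(2) (2021), P2.24.

\bibitem{W} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

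\end{thebibliography}

\end{document}
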